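\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ag}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Approximate Corrector Estimates\\
in Almost-Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen and Zhuge on approximate correctors for
elliptic systems with bounded measurable, Weyl almost-periodic coefficients.
The large-scale H\"older estimate behind that theorem is derived from the inequalities of
Caccioppoli and Meyers, by taking a high-order difference along an almost period and then
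averaging over almost periods. No homogenization theorem and no compactness method is used.
We also recover the existence of correctors and the $L^2$ convergence rates, and we obtain
the uniform gradient bound under a weaker condition of Dini type.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the elliptic systems of $m$ equations
\[
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\]
in $\R^d$. The coefficients are real and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
\|A\|_\infty\le \mu^{-1},\qquad A(y)\xi\cdot\xi\ge\mu|\xi|^2
\quad\text{for a.e. } y\in\R^d \text{ and all }\xi\in\R^{m\times d}.
\end{equation}
Let
\[
\|g\|_{S^q_R}=\sup_{x\in\R^d}\Big(\fint_{B(x,R)}|g|^q\Big)^{1/q},
\]
and let $S^q$ be the space on which these norms are finite. The Weyl class $APW^2$ is the
closure of the trigonometric polynomials for the seminorm
$\limsup_{R\to\infty}\|\cdot\|_{S^2_R}$.
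\emph{All statements below assume \eqref{ell} and $A\in APW^2$.}

For $T\ge1$ and a unit matrix $\xi\in\R^{m\times d}$, the approximate corrector is the
solution of
\begin{equation}\label{cor}
-\dv(A\nabla\chi_T)+T^{-2}\chi_T=\dv(A\xi)\quad\text{in }\R^d,
\qquad \chi_T,\nabla\chi_T\in S^2 .
\end{equation}
The corresponding flux is $J_T=A(\xi+\nabla\chi_T)$.

Almost-periodic homogenization goes back to Kozlov \cite{K}. For uniformly almost-periodic
coefficients, $\chi_T$ was estimated by Shen \cite{S}, by Armstrong and Shen \cite{AS}, and by
Armstrong, Gloria and Kuusi \cite{AGK}, who introduced moduli built on iterated differences.
Shen and Zhuge \cite{SZ} treated the Weyl class, using the following modulus.
Put $\Delta_{yz}g=g(\cdot+y)-g(\cdot+z)$. Given pairs $(y_i,z_i)$, $1\le i\le k$, and a set
$Q\subset\{1,\dots,k\}$, let $\Delta_Q=\prod_{i\in Q}\Delta_{y_iz_i}$ and
\[
\pi_R(Q)=\sum\|\Delta_{Q_1}A\|_{S^p_R}\cdots\|\Delta_{Q_\ell}A\|_{S^p_R},
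\qquad \frac kp=\frac12-\frac1{\bar q}.
\]
The sum runs over the partitions of $Q$ into nonempty sets, $\pi_R(\emptyset)=1$, and
$\bar q>2$ is the Meyers exponent in \eqref{meyers}. Define
\[
\rho_k(L,R)=\sup_{y_1\in\R^d}\inf_{|z_1|\le L}\cdots\sup_{y_k\in\R^d}\inf_{|z_k|\le L}
\pi_R(\{1,\dots,k\}).
\]
For fixed $k\ge1$, $\sigma\in(0,1)$ and $c>0$ we write
\[
\theta(t)=\inf_{1\le L\le t}\Big\{\rho_k(L,t)+\exp\Big(-\frac{c\,t^2}{L^2}\Big)\Big\},
\qquad
\Theta(T)=\int_1^T\theta(t)\Big(\frac Tt\Big)^\sigma dt .
\]

Our main purpose is a simple proof of the following result, which is Theorem 1.1 of
\cite{SZ}. It is stated there for one particular $c=c(d,k)$.

\begin{thm}\label{T1}
Let $k\ge1$, $\sigma\in(0,1)$ and $c>0$. Then for all $T\ge2$,
\[
\|\nabla\chi_T\|_{S^2_1}\le C\,T^\sigma
\qquad\text{and}\qquad
\|\chi_T\|_{S^2_1}\le C\,\Theta(T),
\]
where $C$ depends only on $k$, $\sigma$, $c$ and $A$.
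\end{thm}

The other three principal results of \cite{SZ} follow from the same estimates, and we include
their proofs.

\begin{thm}\label{T2}
Suppose that for some $k\ge1$ and $\alpha>1$,
\begin{equation}\label{decay}
\rho_k(L,L)\le CL^{-\alpha}\quad\text{for all }L\ge1.
\end{equation}
Then $\|\chi_T\|_{S^2_1}\le C$ for $T\ge1$, and $-\dv(A\nabla\chi)=\dv(A\xi)$ has a weak
solution in $\R^d$ with $\chi,\nabla\chi\in APW^2$.
\end{thm}

\begin{thm}\label{T3}
If $\int_1^\infty\theta(t)\,dt/t<\infty$, then $\|\nabla\chi_T\|_{S^2_1}\le C$ for all $T\ge1$.
\end{thm}

Taking $L=\sqrt t$ shows that this hypothesis holds when $\rho_k(L,L)\le C(\log L)^{-\alpha}$
for $L\ge2$, with $\alpha>1$. Theorem 1.3 of \cite{SZ} requires $\alpha>3$.

For the last theorem we recall some notions from \cite{JKO}. Let $\ag{g}$ denote the mean
value, $\|g\|_{B^2}=\ag{|g|^2}^{1/2}$, and let $V_{\rm pot}$ be the $B^2$-closure of the
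gradients of trigonometric polynomials. There is a unique $\psi\in V_{\rm pot}$ such that
$A(\xi+\psi)$ is orthogonal to $V_{\rm pot}$. The homogenized matrix is given by
$\widehat A\xi=\ag{A(\xi+\psi)}$. It is elliptic, and $\widehat{A^*}=(\widehat A)^*$.
A star marks the objects associated with $A^*$. In \eqref{rate}, $\xi$ ranges over the standard
basis.

\begin{thm}\label{T4}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $0<\e<1$ and $T=\max(\e^{-1},2)$. Suppose that
$u_0\in H^2(\Omega)$, $u_\e-u_0\in H^1_0(\Omega)$ and
$\cL_\e u_\e=-\dv(\widehat A\nabla u_0)$ in $\Omega$. Then
\begin{equation}\label{rate}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\Big\{\|\nabla\chi_T-\psi\|_{B^2}
+\|\nabla\chi^*_T-\psi^*\|_{B^2}+T^{-1}\Theta(T)\Big\}\|u_0\|_{H^2(\Omega)} .
\end{equation}
Under the hypothesis of Theorem \ref{T2},
$\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}$.
\end{thm}

In \cite{SZ} one has $T=\e^{-1}$ throughout. We keep $T\ge2$ because $\Theta(1)=0$, while the
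two $B^2$ terms vanish for any compactly supported perturbation of a constant matrix.

Let us explain where the simplification lies. The hard part of Theorem \ref{T1} is a
large-scale H\"older estimate. In \cite[Sections 4--6]{SZ} it is reached in three stages:
a preliminary sublinearity estimate for $\chi_T$, a homogenization theorem for arbitrary
sequences of translates of $A$, and the compactness method of Avellaneda and Lin \cite{AL}.
The later treatment of Xu and Niu \cite{XN} also passes through homogenization and compactness.
We replace all three stages by Lemma \ref{step}. If $v$ is a solution and $\tau$ is an almost
period, then a difference of $\nabla v$ of high order $n$ along $\tau$ is negligible. So the
energy of $v$ in a small ball $B$ is controlled by its energy in $B+\tau,\dots,B+n\tau$. As
$\tau$ varies these balls are numerous and disjoint, and hence the energy cannot concentrate
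in $B$.

Applying Caccioppoli's inequality to differences along \emph{exact} periods is an idea of Moser
and Struwe \cite{MS}. Armstrong, Kuusi and Smart \cite{AKS} combined it with a Sobolev
inequality on $\mathbb Z^d$ to obtain large-scale regularity for periodic equations. Almost
periods do not form a lattice, and the averaging just described takes the place of that
inequality.

The paper is arranged as follows. Section 2 collects standard facts and Section 3 proves the
H\"older estimate. Section 4 proves the ergodic inequality of \cite{AGK} by a contraction
argument, which avoids the bounds on heat kernel derivatives of all orders used there.
Section 5 deduces Theorem \ref{T1} by the difference calculus and the heat flow, following the
scheme of \cite{AGK,SZ}. Beyond energy estimates, the only result quoted in Sections 2--5 is
Meyers' inequality. Sections 6, 7 and 8 prove Theorems \ref{T2}, \ref{T4} and \ref{T3},
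respectively, and are not needed for Theorem \ref{T1}.

Constants $C$ may change from line to line. They never depend on $T$, $\e$, $L$, the radii or
the points $y_i,z_i$.

\section{Energy estimates and almost periods}

We use the notation
\[
\cM u=-\dv(A\nabla u)+T^{-2}u,\qquad Du=(\nabla u,\,T^{-1}u),\qquad
[g]_r=\Big(\fint_{B_r}|g|^2\Big)^{1/2},
\]
where $B_r=B(0,r)$. Covering a large ball by small ones gives
\begin{equation}\label{scales}
\|g\|_{S^q_R}\le C\|g\|_{S^q_r}\le C(R/r)^{d/q}\|g\|_{S^q_R}\qquad\text{for }r\le R .
\end{equation}
If $\cM u=F+\dv f$ in $B_{2R}$, where $T=\infty$ is allowed, Caccioppoli's inequality reads
\begin{equation}\label{cacc}
[Du]_R\le C\big\{R^{-1}[u]_{2R}+R[F]_{2R}+[f]_{2R}\big\}.
\end{equation}
Meyers' inequality \cite[Chapter V]{G} provides $\bar q=\bar q(d,m,\mu)>2$ such that, if
$-\dv(A\nabla u)=F+\dv f$ in $B_{2R}$ and $2\le q\le\bar q$, then
\begin{equation}\label{meyers}
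\Big(\fint_{B_R}|\nabla u|^q\Big)^{1/q}
\le C\Big\{[\nabla u]_{2R}+R[F]_{2R}+\Big(\fint_{B_{2R}}|f|^q\Big)^{1/q}\Big\}.
\end{equation}
The constants in \eqref{scales}--\eqref{meyers} depend only on $d$, $m$ and $\mu$. The next two
lemmas are well known.

\begin{lem}\label{energy}
For $F,f\in S^2$, the system $\cM u=F+\dv f$ in $\R^d$ has a unique solution with $Du\in S^2$.
For $R\ge T$ it satisfies
$\|Du\|_{S^2_R}\le C\{T\|F\|_{S^2_R}+\|f\|_{S^2_R}\}$.
\end{lem}

\begin{proof}
Test with $\eta^2u$, where $\eta=\exp(-c_0|x-x_0|/R)$. Since $|\nabla\eta|\le c_0T^{-1}\eta$,
for small $c_0=c_0(\mu)$ we get $\int\eta^2|Du|^2\le C\int\eta^2(T^2|F|^2+|f|^2)$. This gives
the estimate and uniqueness. For existence, restrict the data to $B_n$, solve in $H^1(\R^d)$
by the Lax--Milgram theorem, and pass to a weak limit.
\end{proof}

\begin{lem}\label{periods}
Let $1/p_0=1/2-1/\bar q$. For each $\delta>0$ there is $r_0\ge1$ such that every ball of radius
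$r_0$ contains a point $\tau$ with
\begin{equation}\label{ap}
\|A(\cdot+\tau)-A\|_{S^{p_0}_R}\le\delta\quad\text{for all }R\ge r_0 .
\end{equation}
\end{lem}

\begin{proof}
Given $\delta'>0$, take a trigonometric polynomial $A'$ with $\|A-A'\|_{S^2_R}\le\delta'$ for
all large $R$. The translates of $A'$ form a bounded set in a finite-dimensional space, so
finitely many of them form a $\delta'$-net. Hence, if $r_0$ is large, for every $y$ there is
$z\in B_{r_0}$ with $\|\Delta_{yz}A'\|_\infty\le\delta'$. Then $\tau=y-z\in B(y,r_0)$ satisfies
$\|A(\cdot+\tau)-A\|_{S^2_R}\le3\delta'$ for $R\ge r_0$. As $A$ is bounded, the $S^{p_0}_R$ norm
is at most $C(\delta')^{2/p_0}$.
\end{proof}

We call such a $\tau$ a $\delta$-almost period. All translates of $A$ have the same almost
periods.

\section{H\"older estimates at large scale}

This section is devoted to the following estimate.

\begin{thm}\label{holder}
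Let $\sigma\in(0,1)$, and let $u$ be as in Lemma \ref{energy}. Then for $1\le r\le T$ and
$2\le q\le\bar q$,
\[
\|\nabla u\|_{S^q_r}+T^{-1}\|u\|_{S^2_r}
\le C\Big(\frac Tr\Big)^\sigma\big\{T\|F\|_{S^2_r}+\|f\|_{S^q_r}\big\}.
\]
The constant depends only on $\sigma$ and $A$, and is the same for all translates of $A$.
\end{thm}

It is obtained by iterating a comparison between two scales.

\begin{lem}\label{step}
Let $\sigma\in(0,1)$. There are $N\ge2$ and $r_0\ge1$, the same for all translates of $A$, with
the following property. If $r\ge r_0$, $R=Nr\le T$, and $v\in H^1(B_R)$ solves $\cM v=0$, then
\[
[Dv]_r\le N^\sigma[Dv]_R .
\]
\end{lem}

\begin{proof}
Fix an integer $n\ge d^2/(2\sigma)$. In this proof $C$ depends only on $d,m,\mu,n$, and in
particular not on $N$. Put $\lambda=N^{-\sigma/d}$, so that $\lambda^n\le N^{-d/2}$. We take $N$
so large that
\[
n\lambda\le4^{-n-1}\qquad\text{and}\qquad\lambda N\ge2,
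\]
and take $r_0$ from Lemma \ref{periods} with $\delta=\lambda^n$. Normalize $[Dv]_R=1$. Since
$R\le T$, inequality \eqref{meyers} with $F=-T^{-2}v$ gives
\begin{equation}\label{vq}
\fint_{B_{R/2}}|\nabla v|^{\bar q}\le C .
\end{equation}

\emph{Step 1: differences along one almost period.}
Let $\tau\in B_{\lambda R}$ be a $\delta$-almost period. Define $w_0=v$ and
$w_j=w_{j-1}(\cdot+\tau)-w_{j-1}$ for $1\le j\le n$, that is,
\begin{equation}\label{binom}
w_j=\sum_{i=0}^j(-1)^{j-i}\binom ji\,v(\cdot+i\tau).
\end{equation}
For $i\le n$ we have $i|\tau|\le R/4$, and in $B_{R/4}$,
\[
\cM\big(v(\cdot+i\tau)\big)=\dv\big((A(\cdot+i\tau)-A)\nabla v(\cdot+i\tau)\big).
\]
Moreover $\|A(\cdot+i\tau)-A\|_{S^{p_0}_R}\le i\delta$. By \eqref{vq} and H\"older's inequality,
$\cM w_j=\dv f_j$ in $B_{R/4}$ with $[f_j]_{R/4}\le C\lambda^n$.

Let $R_j=4^{-j-1}R$. For $1\le j\le n$ we have $2R_j+|\tau|\le R_{j-1}$ and
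$w_j=\int_0^1\tau\cdot\nabla w_{j-1}(\cdot+s\tau)\,ds$. So \eqref{cacc} yields
\[
[Dw_j]_{R_j}\le CR^{-1}[w_j]_{2R_j}+C\lambda^n
\le C\lambda\,[Dw_{j-1}]_{R_{j-1}}+C\lambda^n .
\]
After $n$ steps, $[Dw_n]_{R_n}\le C\lambda^n$. Since $r\le\lambda R\le R_n$, it follows that
$[Dw_n]_r\le CN^{d/2}\lambda^n\le C$. Isolating the term $i=0$ in \eqref{binom}, we obtain
\begin{equation}\label{spread}
\fint_{B_r}|Dv|^2\le C+C\sum_{i=1}^n\fint_{B(i\tau,r)}|Dv|^2 .
\end{equation}

\emph{Step 2: averaging over almost periods.}
Let $Z$ be a maximal set of $\delta$-almost periods in $B_{\lambda R}$ with mutual distances at
least $2r$. If $x\in B_{\lambda R/2}$, then $B(x,r)$ lies in $B_{\lambda R}$ and contains an
almost period, so $x$ is within $3r$ of $Z$. Comparing volumes gives
$\#Z\ge(\lambda N/6)^d$.

For each $i\in\{1,\dots,n\}$, the balls $B(i\tau,r)$, $\tau\in Z$, are disjoint and lie in $B_R$.
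Thus $\sum_{\tau\in Z}\fint_{B(i\tau,r)}|Dv|^2\le N^d$. Averaging \eqref{spread} over $Z$, we
find
\[
[Dv]_r^2\le C+\frac{CN^d}{\#Z}\le C\lambda^{-d}=CN^\sigma .
\]
This is at most $N^{2\sigma}$ if $N$ was chosen large enough.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{holder}]
Let $K=T\|F\|_{S^2_r}+\|f\|_{S^2_r}$, and suppose that $r_0r\le t\le T/N$. Let $v$ solve
$\cM v=0$ in $B_{Nt}$ with $u-v\in H^1_0(B_{Nt})$. Testing with $u-v$ and using \eqref{scales}
gives $[D(u-v)]_{Nt}\le CK$. Hence Lemma \ref{step} implies
$[Du]_t\le N^\sigma[Du]_{Nt}+CK$. The same holds for balls with any center, so
\[
\|Du\|_{S^2_t}\le N^\sigma\|Du\|_{S^2_{Nt}}+CK .
\]
For $T/N\le t\le T$ we have $\|Du\|_{S^2_t}\le CK$, by Lemma \ref{energy} and \eqref{scales}.
Iterating upward from $t=\min(r_0r,T)$ and using \eqref{scales} once more, we get
$\|Du\|_{S^2_r}\le C(T/r)^\sigma K$. The case $q>2$ follows from \eqref{meyers} on balls of
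radius $r$, with $F-T^{-2}u$ in place of $F$.
\end{proof}

\section{A quantitative ergodic inequality}

For a Schwartz function $\zeta$, let $\zeta_r=r^{-d}\zeta(\cdot/r)$. Then
\begin{equation}\label{conv}
\|\zeta_r*g\|_\infty\le C\|g\|_{S^1_r},
\qquad\text{and}\qquad
\|g-\zeta_r*g\|_{S^2_R}\le Cr\|\nabla g\|_{S^2_R}\quad\text{if }\textstyle\int\zeta=1 .
\end{equation}
The first bound comes from tiling $\R^d$ by cubes of side $r$, and the second from Minkowski's
inequality. On $L^\infty$ and on $S^2_R$, the heat semigroup $e^{s\Delta}$ is a contraction and
$\nabla e^{s\Delta}$ has norm at most $Cs^{-1/2}$.

Call $g\in S^2$ \emph{centered} if $e^{s\Delta}g\to0$ pointwise as $s\to\infty$. This property is
preserved by $\Delta_{yz}$ and by the heat semigroup. By \eqref{conv} and \eqref{scales}, it
holds if $g$ is the gradient or the divergence of a function in $S^2$. Set
\[
\omega_k(g;L,t)=\sup_{y_1}\inf_{|z_1|\le L}\cdots\sup_{y_k}\inf_{|z_k|\le L}
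\|\Delta_{\{1,\dots,k\}}g\|_{S^2_t}.
\]
The next lemma is a form of \cite[Proposition 2.1]{AGK}.

\begin{lem}\label{ergodic}
There is $\kappa=\kappa(d,k,c)>0$ such that $H_t=e^{\kappa t^2\Delta}$ satisfies
\[
\|H_tg\|_\infty\le C\big\{\omega_k(g;L,t)+e^{-ct^2/L^2}\|g\|_{S^2_t}\big\}
\]
for all centered $g$ and all $L,t>0$.
\end{lem}

\begin{proof}
Choose $a=a(d)$ so that $L\|\nabla e^{aL^2\Delta}h\|_\infty\le\frac16\|h\|_\infty$ for all $h$.
Let $h$ be bounded and centered, and put
$\omega=\sup_y\inf_{|z|\le L}\|\Delta_{yz}h\|_\infty$. For $s\ge0$ let
$v=e^{(s+aL^2)\Delta}h$. For every $y$,
\[
|v(y)-v(0)|\le\inf_{|z|\le L}|v(y)-v(z)|+L\|\nabla v\|_\infty
\le\omega+\tfrac16\|e^{s\Delta}h\|_\infty .
\]
Since $v$ is centered, averaging in $y$ against wide Gaussians shows that $|v(0)|$ obeys the
same bound. Therefore $\|v\|_\infty\le2\omega+\frac13\|e^{s\Delta}h\|_\infty$. We iterate this
$\lfloor ct^2/L^2\rfloor$ times. With $W=e^{act^2\Delta}$, the result is
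\begin{equation}\label{first}
\|Wh\|_\infty\le3\sup_y\inf_{|z|\le L}\|\Delta_{yz}h\|_\infty+3e^{-ct^2/L^2}\|h\|_\infty .
\end{equation}

Now define $H_t=W^{k+1}$ and $\nu_j=\|W^{k+1-j}\Delta_{\{1,\dots,j\}}g\|_\infty$ for
$0\le j\le k$. For $j<k$, the function $h=W^{k-j}\Delta_{\{1,\dots,j\}}g$ is centered, and
$\|h\|_\infty\le C\|g\|_{S^2_t}$ by \eqref{conv}. So \eqref{first} gives
\[
\nu_j\le3\sup_{y_{j+1}}\inf_{|z_{j+1}|\le L}\nu_{j+1}+Ce^{-ct^2/L^2}\|g\|_{S^2_t}.
\]
Since $\nu_0=\|H_tg\|_\infty$ and $\nu_k\le C\|\Delta_{\{1,\dots,k\}}g\|_{S^2_t}$, these $k$
inequalities prove the lemma.
\end{proof}

\section{Estimates of approximate correctors}

We first transfer the almost periodicity of $A$ to $\chi_T$.

\begin{lem}\label{diff}
Let $g$ be one of $\nabla\chi_T$, $T^{-1}\chi_T$, $J_T$. For $1\le t\le T$ and $L>0$,
\[
\|g\|_{S^2_t}\le C(T/t)^\sigma,\qquad
\omega_k(g;L,t)\le C(T/t)^\sigma\rho_k(L,t).
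\]
\end{lem}

\begin{proof}
Repeated use of the rule $\Delta_{yz}(fg)=f(\cdot+z)\Delta_{yz}g+(\Delta_{yz}f)g(\cdot+y)$ gives
\begin{equation}\label{leibniz}
\Delta_QJ_T=A(\cdot+z_Q)\nabla\Delta_Q\chi_T+f_Q,\qquad z_Q=\sum_{i\in Q}z_i .
\end{equation}
Here $f_\emptyset=A\xi$. For $Q\ne\emptyset$, $f_Q$ is the sum, over nonempty $Q'\subset Q$, of a
translate of $\Delta_{Q'}A$ times a translate of $\Delta_{Q\setminus Q'}(\xi+\nabla\chi_T)$.
Since $\dv J_T=T^{-2}\chi_T$, the function $w=\Delta_Q\chi_T$ solves
\begin{equation}\label{diffeq}
-\dv\big(A(\cdot+z_Q)\nabla w\big)+T^{-2}w=\dv f_Q .
\end{equation}
Let $\Lambda=(T/t)^{\sigma/(k+1)}$ and $1/q_j=1/\bar q+j/p$, so that $q_0=\bar q$ and $q_k=2$.
We claim that for $j=|Q|$,
\begin{equation}\label{claim}
\begin{gathered}
\|f_Q\|_{S^{q_j}_t}\le C\Lambda^{j}\pi_t(Q),\\
\|\Delta_Q(\xi+\nabla\chi_T)\|_{S^{q_j}_t}+T^{-1}\|\Delta_Q\chi_T\|_{S^2_t}
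\le C\Lambda^{j+1}\pi_t(Q).
\end{gathered}
\end{equation}
The first bound implies the second, by Theorem \ref{holder} applied to \eqref{diffeq} with
exponent $\sigma/(k+1)$. The first bound is clear for $j=0$. For $j\ge1$ it follows by H\"older's
inequality from the second bound for the smaller sets $Q\setminus Q'$, because
\[
\frac1p+\frac1{q_{|Q\setminus Q'|}}\le\frac1{q_j}
\qquad\text{and}\qquad
\|\Delta_{Q'}A\|_{S^p_t}\,\pi_t(Q\setminus Q')\le\pi_t(Q).
\]
So \eqref{claim} holds by induction. The cases $Q=\emptyset$ and $Q=\{1,\dots,k\}$, together
with \eqref{leibniz}, give the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The gradient estimate is Lemma \ref{diff} with $t=1$. Both $\nabla\chi_T$ and
$\chi_T=T^2\dv J_T$ are centered, so Lemmas \ref{ergodic} and \ref{diff} give
\[
\|H_t\nabla\chi_T\|_\infty+T^{-1}\|H_t\chi_T\|_\infty\le C\,\theta(t)(T/t)^\sigma,
\qquad1\le t\le T .
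\]
By the heat equation, $\partial_tH_t^2\chi_T=4\kappa t\dv H_t(H_t\nabla\chi_T)$, and this is
bounded by $C\|H_t\nabla\chi_T\|_\infty$. Also $\|H_T^2\chi_T\|_\infty\le\|H_t\chi_T\|_\infty$
for $t\le T$. Hence, for $1\le r\le T/2$,
\begin{equation}\label{tail}
\begin{aligned}
\|H_r^2\chi_T\|_\infty
&\le\frac2T\int_{T/2}^T\|H_t\chi_T\|_\infty\,dt+C\int_r^T\|H_t\nabla\chi_T\|_\infty\,dt\\
&\le C\int_r^T\theta(t)\Big(\frac Tt\Big)^\sigma dt .
\end{aligned}
\end{equation}
Take $r=1$. By \eqref{conv},
$\|\chi_T-H_1^2\chi_T\|_{S^2_1}\le C\|\nabla\chi_T\|_{S^2_1}\le CT^\sigma$. Finally,
$T^\sigma\le C\Theta(T)$ for $T\ge2$, since $\theta\ge e^{-4c}$ on $[1,2]$.
\end{proof}

\section{Existence of correctors}

From now on we use a classical characterization \cite{B}: a function $g\in S^2$ belongs to
$APW^2$ if, for each $\delta>0$, there is $R$ such that
$\{\tau:\|g(\cdot+\tau)-g\|_{S^2_R}\le\delta\}$ meets every sufficiently large ball. It implies
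\begin{equation}\label{apw}
\chi_T,\ \nabla\chi_T,\ J_T\in APW^2 .
\end{equation}
Indeed, let $\tau$ be a $\delta$-almost period, and consider \eqref{leibniz} and \eqref{diffeq}
for the single pair $(\tau,0)$. Since $\|\nabla\chi_T\|_{S^{\bar q}_T}\le C$, we have
$\|f_Q\|_{S^2_R}\le C\delta$ for large $R$. By Lemma \ref{energy}, the same bound holds for
$\Delta_{\tau0}D\chi_T$ and hence for $\Delta_{\tau0}J_T$.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
As in \cite{SZ}, we compare nearby values of $T$. Fix $\gamma\in(0,1)$ with $1+\gamma<\alpha$,
and take $\sigma=\gamma/4$. The choice $L=t^{(1+\gamma)/\alpha}$ and \eqref{scales} give
$\theta(t)\le Ct^{-1-\gamma}$. Thus $\|\chi_T\|_{S^2_1}\le CT^\sigma$ by Theorem \ref{T1}. We have
\begin{equation}\label{TT}
\cM(\chi_{T'}-\chi_T)=(T^{-2}-T'^{-2})\chi_{T'} .
\end{equation}
Theorem \ref{holder} therefore yields
\begin{equation}\label{cauchy}
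\|\nabla(\chi_{T'}-\chi_T)\|_{S^2_1}\le CT^{2\sigma-1}
\end{equation}
for $2\le T\le T'\le2T$, and then for all $T'\ge T\ge2$ by dyadic summation. For
$4\le T\le T'\le2T$, we apply \eqref{conv} and \eqref{tail} with $r=\sqrt T$ and get
\[
\|\chi_{T'}-\chi_T\|_{S^2_1}\le CrT^{2\sigma-1}+CT^\sigma r^{-\gamma}
=CT^{-(1-\gamma)/2}+CT^{-\gamma/4}.
\]
So $\chi_T$ and $\nabla\chi_T$ are bounded in $S^2$ (for $T\le4$ use Lemma \ref{energy}) and
converge there as $T\to\infty$. The limit $\chi$ solves the corrector equation, and
$\chi,\nabla\chi\in APW^2$ by \eqref{apw}.
\end{proof}

\section{Dual correctors and convergence rates}

Letting $\xi$ range over the standard basis, we now regard $\chi_T$ and $J_T=A+A\nabla\chi_T$ as
matrices. Put $b_T=J_T-\ag{J_T}$. We display only the index on which the divergence acts, and
repeated indices are summed.

\begin{lem}\label{dual}
For $T\ge2$ one can write $b_{T,i}=\partial_\ell\phi_{T,i\ell}+h_{T,i}$, where
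$\phi_{T,i\ell}=-\phi_{T,\ell i}$ and
\[
\Gamma(T):=1+\|\chi_T\|_{S^2_1}+\|\phi_T\|_{S^2_1}+T\|h_T\|_{S^2_1}\le C\,\Theta(T).
\]
Under the hypothesis of Theorem \ref{T2}, $\Gamma(T)\le C$.
\end{lem}

\begin{proof}
Let $V=4\kappa\int_0^Tt\,H_t^2b_T\,dt$, so that $b_T=H_T^2b_T-\Delta V$. The decomposition
holds with
\[
\phi_{T,i\ell}=\partial_iV_\ell-\partial_\ell V_i,\qquad h_T=H_T^2b_T-\nabla\dv V .
\]
Since $\dv b_T=T^{-2}\chi_T$, we have $T\|\nabla\dv V\|_{S^2_1}\le C\|\chi_T\|_{S^2_1}$. Both
$\|\nabla V\|_{S^2_1}$ and $T\|H_T^2b_T\|_{S^2_1}$ are at most
$C\int_0^T\|H_tb_T\|_{S^2_1}\,dt$. Hence
\[
\Gamma(T)\le C\Big\{1+\|\chi_T\|_{S^2_1}+\|\nabla\chi_T\|_{S^2_1}
+\int_1^T\|H_tb_T\|_{S^2_1}\,dt\Big\}.
\]
The function $b_T\in APW^2$ has mean zero. Approximating it by trigonometric polynomials and
using \eqref{conv}, we see that it is centered. So
$\|H_tb_T\|_\infty\le C\theta(t)(T/t)^\sigma$ by Lemmas \ref{ergodic} and \ref{diff}, and the
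first assertion follows.

For the second, let $\gamma,\sigma$ be as in Section 6, and let $T_t=\min(T,2t^2)$. By
\eqref{cauchy},
\[
\|H_tb_T\|_{S^2_1}\le\|H_tb_{T_t}\|_\infty+\|b_T-b_{T_t}\|_{S^2_1}
\le Ct^{\sigma-1-\gamma}+Ct^{\gamma-2},
\]
which is integrable on $[1,\infty)$.
\end{proof}

The lemma also applies to $A^*$, which has the same modulus $\rho_k$. The next proof is the
duality argument of Suslina \cite{Su}, as adapted in \cite{SZ}.

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Normalize $\|u_0\|_{H^2(\Omega)}=1$ and put
\[
\delta=\e\Gamma(T)+\e\Gamma^*(T)+\|\nabla\chi_T-\psi\|_{B^2}+\|\nabla\chi_T^*-\psi^*\|_{B^2}.
\]
We show that $\|u_\e-u_0\|_{L^2(\Omega)}\le C\delta$. Note that $\delta\ge2\e$. By the energy
estimate we may assume $\delta\le1$, and then $T=\e^{-1}$.

Write $g^\e=g(\cdot/\e)$ and $\Omega_s=\Omega\cap(\partial\Omega+B_s)$. Fix
$\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$. We use three standard inequalities, in which $O$
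is any open set:
\begin{gather*}
\|g^\e(\zeta_\e*f)\|_{L^2(O)}\le C\|g\|_{S^2_1}\|f\|_{L^2(O+B_\e)},\qquad
\|f-\zeta_\e*f\|_{L^2(\R^d)}\le C\e\|\nabla f\|_{L^2(\R^d)},\\
\|f\|_{L^2(\partial\Omega+B_s)}\le Cs^{1/2}\|f\|_{H^1(\R^d)} .
\end{gather*}
Extend $u_0$ boundedly to $H^2(\R^d)$. Let $G=\eta\,(\zeta_\e*\nabla u_0)$, where $\eta$ is a
smooth cutoff with $\eta=0$ in $\Omega_\delta$, $\eta=1$ in $\Omega\setminus\Omega_{2\delta}$
and $|\nabla\eta|\le C/\delta$. Set $w=u_\e-u_0-\e\chi_T^\e G\in H^1_0(\Omega)$. The equation
for $u_\e$, Lemma \ref{dual} and the skew-symmetry of $\phi_T$ give $\cL_\e w=-\dv E$, with
\[
E=(\widehat A-A^\e)(\nabla u_0-G)-\big(\ag{J_T}-\widehat A+h_T^\e\big)G
+\e\big(\phi_T^\e-A^\e\chi_T^\e\big)\nabla G .
\]
Since $|\ag{J_T}-\widehat A|\le C\|\nabla\chi_T-\psi\|_{B^2}$, the three inequalities imply
\[
\|E\|_{L^2(\Omega\setminus\Omega_{2\delta})}\le C\delta,\qquad
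\|E\|_{L^2(\Omega_{2\delta})}\le C\delta^{1/2}.
\]
In particular $\|\nabla w\|_{L^2(\Omega)}\le C\delta^{1/2}$.

Let $\|g\|_{L^2(\Omega)}=1$, and let $v_\e,v_0\in H^1_0(\Omega)$ solve
$\cL_\e^*v_\e=-\dv(\widehat A^*\nabla v_0)=g$. As $\Omega$ is $C^{1,1}$,
$\|v_0\|_{H^2(\Omega)}\le C$. Repeat the construction for $v_\e,v_0$, with $2\delta$ in place of
$\delta$. The new function $w$ equals $v_\e-v_0$ in $\Omega_{2\delta}$, so
$\|\nabla v_\e\|_{L^2(\Omega_{2\delta})}\le C\delta^{1/2}$. Returning to the original $w$,
\[
\Big|\int_\Omega w\cdot g\Big|=\Big|\int_\Omega E\cdot\nabla v_\e\Big|\le C\delta .
\]
Since also $\|\e\chi_T^\e G\|_{L^2(\Omega)}\le C\delta$, we get
$\|u_\e-u_0\|_{L^2(\Omega)}\le C\delta$. Lemma \ref{dual} now gives \eqref{rate}.

Finally assume \eqref{decay}, and let $\chi$ be the corrector of Theorem \ref{T2}. Integration
by parts shows that $\nabla\chi$ is orthogonal to all divergence-free trigonometric
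polynomials, so that $\nabla\chi\in V_{\rm pot}$. It also shows that $A(\xi+\nabla\chi)$ is
orthogonal to $V_{\rm pot}$. Thus $\nabla\chi=\psi$. Lemma \ref{energy} applied to \eqref{TT}
gives $\|\nabla(\chi_{2T}-\chi_T)\|_{B^2}\le C/T$, and summation gives
$\|\nabla\chi_T-\psi\|_{B^2}\le C/T$. The same holds for $A^*$. Hence $\delta\le C\e$.
\end{proof}

\section{Lipschitz estimates at large scale}

At each scale we compare $A$ with a constant matrix by means of the homogenization commutator
(see \cite{DGO}). The constant matrix is allowed to depend on the scale, as it is in the
Lipschitz criterion of \cite[Section 2]{NWXZ}.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Lemma \ref{energy} we may assume $T>2$. The function $u=\xi x+\chi_T$ solves
$\cL_1u=F:=-T^{-2}\chi_T$. Since $\theta$ is bounded, Theorem \ref{T1} gives
$\|F\|_{S^2_1}\le C/T$. Fix a Schwartz function $\zeta$ whose Fourier transform has compact
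support and equals $1$ near the origin, and let $M(r)=\|\zeta_r*\nabla u\|_\infty$.

Let $R\ge r\ge1$. Apply \eqref{cacc}, for the operator $\cL_1$, to $u-(\zeta_r*u)(x_0)$ in
$B(x_0,2R)$. With \eqref{conv} this gives
\[
\|\nabla u\|_{S^2_R}\le CM(r)+C(r/R)\|\nabla u\|_{S^2_R}+CR/T .
\]
Taking $R/r$ to be a large constant and using \eqref{scales}, we obtain
\begin{equation}\label{weak}
\|\nabla u\|_{S^2_r}\le C\{M(r)+r/T\}.
\end{equation}

For $r\ge2$, let $\delta_r=\Theta(r)/r$ and let $A_r$ be the adjoint of $\ag{J_r^*}$. These
matrices are uniformly bounded. They are also uniformly elliptic: since
$\dv J_r^*=r^{-2}\chi_r^*$, for each unit direction $\xi'$,
\[
A_r\xi'\cdot\xi'=\ag{A^*(\xi'+\nabla\chi_r^*)\cdot(\xi'+\nabla\chi_r^*)}
+r^{-2}\ag{|\chi_r^*|^2}\ge\mu .
\]
By Lemma \ref{dual} for $A^*$ and the equation for $u$,
\begin{align*}
\xi'\cdot(A-A_r)\nabla u&=b_r^*\cdot\nabla u-\nabla\chi_r^*\cdot A\nabla u\\
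&=h_r^*\cdot\nabla u-\chi_r^*\cdot F
+\partial_\ell\big(\phi^*_{r,i\ell}\,\partial_iu\big)-\dv\big(\chi_r^*A\nabla u\big).
\end{align*}
Thus $(A-A_r)\nabla u=X+\dv Y$, where
\[
\|X\|_{S^1_r}+r^{-1}\|Y\|_{S^1_r}\le C\delta_r\{\|\nabla u\|_{S^2_r}+r/T\}
\le C\delta_r\{M(2r)+r/T\}.
\]
The last step uses \eqref{scales}, and \eqref{weak} at the radius $2r$.

Now $-\dv(A_r\nabla u)=F+\dv(X+\dv Y)$. The Fourier transform of $\zeta_r-\zeta_{2r}$ is supported
in an annulus with radii comparable to $1/r$. Inverting the symbol there gives
\[
(\zeta_r-\zeta_{2r})*\nabla u=rK^1_r*F+K^2_r*X+r^{-1}K^3_r*Y,
\]
where $K^1,K^2,K^3$ lie in a bounded subset of the Schwartz class independent of $r$. By
\eqref{conv}, and since $\delta_r$ is bounded,
\[
M(r)\le(1+C\delta_r)M(2r)+Cr/T .
\]
Fubini's theorem gives $\sum_{j\ge1}\delta_{2^j}\le C\int_1^\infty\theta(t)\,dt/t<\infty$. For
$r\ge T$ we have $M(r)\le C$, by Lemma \ref{energy}. Iteration over the dyadic $r\in[2,T)$
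therefore yields $M(2)\le C$, and the theorem follows from \eqref{weak} and \eqref{scales}.
\end{proof}

\end{document}
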